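\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Po}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\defi}{def}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Sharp stability for the Gidas-Ni-Nirenberg Theorem]{Sharp stability for the\\ Gidas-Ni-Nirenberg Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
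Ciraolo, Cozzi, Perugini \& Pollastro proved that positive solutions of $-\Delta u=\kappa f(u)$ in a ball, with zero boundary values, are radial and decreasing up to an error bounded by some power $\alpha$ of a deficit of $\kappa$, and asked for the best $\alpha$. We show that it is $\alpha=1$, even when the deficit is measured in $L^p$ and the error in $W^{2,p}$. For nonlinearities of arbitrary sign, with no lower bound on the solution, we show that the best exponent is $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $B_1$ be the unit ball of $\R^n$, with $n\ge2$. The starting point of this paper is the symmetry theorem of Gidas, Ni \& Nirenberg.

\begin{theorem}[\cite{GNN79}]\label{thmGNN}
If $f:[0,+\infty)\to\R$ is locally Lipschitz, then every positive solution $u\in C^2(B_1)\cap C^0(\overline{B_1})$ of $-\Delta u=f(u)$ in $B_1$ which vanishes on $\partial B_1$ is a strictly decreasing function of $|x|$.
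\end{theorem}

Its proof rests on the moving planes of Alexandrov and Serrin~\cite{S71}, and also covers right-hand sides which depend on $|x|$ in a non-increasing way. Berestycki \& Nirenberg~\cite{BN91} simplified it by means of the maximum principle in sets of small measure, and Castro \& Shivaji~\cite{CS89} extended the theorem to non-negative solutions.

The stability of Theorem~\ref{thmGNN} was first studied by Rosset~\cite{R94}, for perturbations of the domain. Ciraolo, Cozzi, Perugini \& Pollastro~\cite{CCPP24} perturbed the equation and considered positive solutions of
\begin{equation}\label{mainprob}
\begin{cases}
-\Delta u=\kappa f(u)&\quad\mbox{in }B_1,\\
u=0&\quad\mbox{on }\partial B_1.
\end{cases}
\end{equation}
Their deficit is $\defi(\kappa):=\|\nabla^T\kappa\|_{L^\infty(B_1)}+\|(\partial_r\kappa)_+\|_{L^\infty(B_1)}$, where $\nabla^T$ is the angular gradient. Assuming that $f$ is non-negative and locally Lipschitz, that $\kappa\in C^1(\overline{B_1})$ is non-negative, and that $1/C_0\le\|u\|_{L^\infty(B_1)}\le C_0$, they proved in~\cite[Theorem~1.2]{CCPP24} that
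\begin{equation}\label{old}
|u(x)-u(y)|\le C\defi(\kappa)^\alpha\ \mbox{ if }|x|=|y|,\qquad\mbox{and}\qquad\partial_ru\le C\defi(\kappa)^\alpha.
\end{equation}
The exponent $\alpha$ produced by their proof comes from a Harnack chain. It is smaller than $1$ and depends on the data, and they posed the problem of finding its sharp value.

Quantitative results have since been obtained in the whole space by Ciraolo, Cozzi \& Gatti~\cite{CCG25}, for the $p$-Laplacian by Gatti~\cite{G25}, for mixed local-nonlocal operators by Biswas~\cite{B26}, and for the fractional Laplacian by Shen \& Xie~\cite{SX26}, who use a zero-th order $L^\infty$ deficit and again obtain an exponent smaller than $1$. Perturbations of the domain are treated by integral methods in~\cite{DGPV24,CL25,BP26}. To our knowledge, the sharp exponent in~\eqref{old} has remained unknown.

We determine it here, with a weaker deficit and a stronger notion of asymmetry. Fix $p\in(1,+\infty)$, let $X_p:=W^{2,p}(B_1)\cap W^{1,p}_0(B_1)$, and write $\|\cdot\|_s$ for the norm of $L^s(B_1)$. We set
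\begin{align*}
\defi_p(\kappa)&:=\inf\big\{\|\kappa-\kappa_0(|\cdot|)\|_p:\ \kappa_0:[0,1]\to\R\mbox{ is non-increasing}\big\},\\
\As_p(u)&:=\inf\big\{\|u-v\|_{W^{2,p}(B_1)}:\ v\in X_p\mbox{ is radial and non-increasing}\big\}.
\end{align*}

\begin{theorem}\label{mainthm}
Let $f:[0,+\infty)\to[0,+\infty)$ be locally Lipschitz and $\kappa\in L^\infty(B_1)$ be non-negative. If $u\in X_p$ solves~\eqref{mainprob} and $0\le u\le C_0$, then
$$
\As_p(u)\le C\defi_p(\kappa),
$$
where $C$ depends only on $n$, $p$, and upper bounds for $\|f\|_{C^{0,1}([0,C_0])}$ and $\|\kappa\|_\infty$. In particular, both estimates in~\eqref{old} hold with $\alpha=1$.
\end{theorem}

No larger exponent is possible, already for $f\equiv1$ (Example~\ref{ex1}). Observe that no lower bound on $\|u\|_\infty$ is assumed and that, for $p>n$, the radial derivative of $u$ is bounded from above pointwise without differentiating $\kappa$.

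For sign-changing $f$, \cite[Theorem~1.3]{CCPP24} gives~\eqref{old} with $\|\nabla\kappa\|_\infty$ in place of $\defi(\kappa)$, under the additional hypothesis $u(x)\ge(1-|x|)/C_0$. The next result shows that $\alpha=1$ in that setting too. It also shows that the hypothesis can be dropped, and that the sharp exponent then changes.

\begin{theorem}\label{signthm}
Let $f:[0,+\infty)\to\R$ be locally Lipschitz and $\kappa\in L^\infty(B_1)$ be non-negative, with mean value $\kappa_{B_1}$. If $u\in X_p$ solves~\eqref{mainprob} and $0\le u\le C_0$, then
\begin{equation}\label{half}
\As_p(u)\le C\|\kappa-\kappa_{B_1}\|_p^{1/2}.
\end{equation}
If, in addition, $f(0)\ge0$ or $\int_{\partial B_1}|\nabla u|\,d\sigma\ge1/C_0$, then
\begin{equation}\label{one}
\As_p(u)\le C\|\kappa-\kappa_{B_1}\|_p.
\end{equation}
Here $C$ depends only on $n$, $p$, $C_0$, and upper bounds for $\|f\|_{C^{0,1}([0,C_0])}$ and $\|\kappa\|_\infty$. For every $n\ge2$ there is an $f\in C^\infty(\R)$ for which the exponent $1/2$ in~\eqref{half} cannot be increased, even among positive solutions and with any $C^j$ norm on the right-hand side.
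\end{theorem}

Both theorems follow from one inequality, valid for all non-negative functions in $X_p$. Let $L\ge1$ and let $g:[0,1]\times[0,+\infty)\to\R$ satisfy
\begin{equation}\label{hypg}
g(\cdot,s)\mbox{ is non-increasing}\quad\mbox{and}\quad|g(r,s)-g(r,s')|\le L|s-s'|,\quad\mbox{for all }r,s,s'.
\end{equation}
We use the notation $t_\pm:=\max\{\pm t,0\}$.

\begin{theorem}\label{genthm}
Let $g$ satisfy~\eqref{hypg} and let $u\in X_p$ be non-negative. Set
$$
\delta:=\|\Delta u+g(|\cdot|,u)\|_p,\qquad a:=\int_{B_1}g(|x|,0)_-\,dx,\qquad m:=\int_{\partial B_1}|\nabla u|\,d\sigma.
$$
Then, for a constant $C$ depending only on $n$, $p$, and $L$,
\begin{equation}\label{general}
\As_p(u)\le C\left(\delta+\frac{a\,\delta}{m+\sqrt{a\,\delta}}\right),
\end{equation}
where the fraction is understood to be $0$ if $a\delta=0$.
\end{theorem}

Thus $\As_p(u)\le C\delta$ if $g(\cdot,0)\ge0$, and $\As_p(u)\le C(\delta+\sqrt{a\delta})$ always. The way in which~\eqref{general} passes from one rate to the other is optimal as well (Example~\ref{ex2}). Theorem~\ref{genthm} also yields the exponent $1$ for the perturbations of the Laplacian studied in~\cite{CCPP24} (Remark~\ref{oprem}). For perturbations of the domain, \cite[Corollary~1.6]{CCPP24} gives a H\"older rate when the domain is $C^{3,\theta}$-close to $B_1$. We obtain a linear rate and need no regularity.

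\begin{corollary}\label{domcor}
Let $\epsilon\in(0,1]$ and let $\Omega$ be an open set with $B_1\subset\Omega\subset B_{1+\epsilon}$. Let $f:[0,+\infty)\to\R$ be locally Lipschitz with $f(0)\ge0$. Suppose that $u\in C^2(\Omega)\cap C^0(\overline\Omega)$ satisfies $-\Delta u=f(u)$ and $0\le u\le C_0$ in $\Omega$, and $u=0$ on $\partial\Omega$. Then there is a radial non-increasing function $v$ on $\R^n$ such that
$$
\|u-v\|_{L^\infty(\Omega)}\le C\epsilon,
$$
where $C$ depends only on $n$ and $\|f\|_{C^{0,1}([0,C_0])}$.
\end{corollary}

Like~\cite{CCPP24}, we use a quantitative form of the method of moving planes, an approach that goes back to Aftalion, Busca \& Reichel~\cite{ABR99}. From~\cite{CCPP24} we take the scheme of combining a weak Harnack inequality in a core of the cap with the small measure argument of~\cite{BN91} outside of it. Integral versions of the method have been used for stability in~\cite{CCG25,G25}. The loss in~\eqref{old} arises because the distance of the core from the boundary of the cap shrinks as the plane approaches the origin. We keep this distance fixed and bring the boundary values of the reflected solution inside through Lemma~\ref{harlem}. The position at which the plane stops is then governed only by the growth of $u$ away from $\partial B_1$. We prove that, up to errors of integral size $\delta$, this growth is linear when $a$ is small and at least quadratic in general, whence the exponents $1$ and $1/2$. The quadratic bound quantifies the boundary analysis of the case $f(0)<0$ in~\cite{GNN79,CS89}. The examples for the exponent $1/2$ rely on the degeneracy behind the symmetry breaking of Smoller \& Wasserman~\cite{SW86}, and on the fact, discovered by Lin \& Ni~\cite{LN88}, that a Schr\"odinger operator in a ball may have a radial second eigenfunction.

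\medskip

Section~\ref{sect_prelim} contains the linear estimates that we need, and Theorem~\ref{genthm} is proved in Section~\ref{sect_main}. In Section~\ref{sect_cons} we deduce the other statements and give the examples.

\section{Preliminary results}\label{sect_prelim}

\noindent
We write $d(x):=1-|x|$ and $q:=\frac n{n-1}$, and we identify radial functions with their profiles. Let $G$ be the Green function of $-\Delta$ in $B_1$ and let $P(\theta,y):=-\partial_\nu G(\cdot,y)(\theta)$, for $\theta\in\partial B_1$, be the Poisson kernel. Recall that $\int_{\partial B_1}P(\theta,y)\,d\sigma(\theta)=1$ and that, with dimensional constants,
\begin{equation}\label{kernels}
\begin{gathered}
0\le G(x,y)\le C\min\big\{|x-y|^{\frac32-n},\,d(x)|x-y|^{1-n}\big\},\\
|\nabla_xG(x,y)|\le C|x-y|^{1-n},\qquad0\le P(\theta,y)\le C|\theta-y|^{1-n}.
\end{gathered}
\end{equation}
For $F\in L^\infty(B_1)$, set $\Gr F:=\int_{B_1}G(\cdot,y)F(y)\,dy$ and $\Po F:=\int_{B_1}P(\cdot,y)F(y)\,dy=-\partial_\nu\Gr F$. By Minkowski's integral inequality, for every sphere $S$ of radius $1$ we have
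\begin{equation}\label{L1}
\|\Gr F\|_q+\|\nabla\Gr F\|_1+\|\Gr F\|_{L^1(S\cap B_1)}+\|\Po F\|_{L^1(\partial B_1)}\le C\|F\|_1.
\end{equation}
By Young's inequality, some power of $\Gr$ maps $L^1$ into $L^\infty$. Since $\Gr1\le d$, there is an integer $N=N(n)$ such that
\begin{equation}\label{iterate}
|\Gr^NF|\le C\|F\|_1\,d\quad\mbox{in }B_1.
\end{equation}
If $F$ is radial, then $(\Gr F)'(r)=-|\partial B_r|^{-1}\int_{B_r}F\,dx$. Hence
\begin{equation}\label{radial}
|\Gr F|\le C\|F\|_1\,d\quad\mbox{in }B_1\setminus B_{1/2},\quad\mbox{for radial }F.
\end{equation}

For $\lambda\in[0,1)$ and $\tau>0$, we define
$$
\Sigma_\lambda:=B_1\cap\{x_n>\lambda\}\quad\mbox{and}\quad\Sigma_{\lambda,\tau}:=\{x\in\Sigma_\lambda:\dist(x,\partial\Sigma_\lambda)>\tau\}.
$$
The first lemma collects two consequences of the weak Harnack inequality and Hopf's lemma. Part~(i) is well known; compare~\cite[Lemma~3.2]{BC98}. By a \emph{supersolution} in $\Omega$ we mean a function $V\in W^{2,n}(\Omega)\cap C^1(\overline\Omega)$ with $-\Delta V+LV\ge0$ a.e.\ in $\Omega$.

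\begin{lemma}\label{harlem}
Let $\tau\in(0,1)$. There is a constant $C$, depending only on $n$, $L$, and $\tau$, with the following properties.
\begin{enumerate}
\item[(i)] If $V\ge0$ is a supersolution in $B_1$, then $d(x)\int_{B_{1-\tau}}V\,dy\le CV(x)$ for all $x\in B_1$.
\item[(ii)] If $\lambda\in[0,1)$ and $V\ge0$ is a supersolution in $\Sigma_\lambda$, then
$$
\int_{\partial B_1\cap\{y_n>\lambda+\tau\}}V\,d\sigma\le CV(x)\quad\mbox{for all }x\in\Sigma_{\lambda,\tau}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By the weak Harnack inequality~\cite[Theorem~8.18]{GT01}, a non-negative supersolution in $B_{4r}(x)$, with $r\le1$, satisfies $r^{-n}\int_{B_{2r}(x)}V\le C(n,L)\inf_{B_r(x)}V$. Let $\Omega$ be $B_1$ or $\Sigma_\lambda$, and let $O:=\{x\in\Omega:\dist(x,\partial\Omega)>\tau'\}$ for some $\tau'>0$. As $O$ is convex, we may chain this inequality along segments and cover $O$ by a bounded number of balls, obtaining
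\begin{equation}\label{chain}
\int_OV\,dy\le C(n,L,\tau')\,V(x)\quad\mbox{for all }x\in O.
\end{equation}
This proves (i) in $B_{1-\tau}$. In the remaining annulus, compare $V$ with a multiple of the solution of $-\Delta\varphi+L\varphi=0$ equal to $1$ on $\partial B_{1-\tau}$ and to $0$ on $\partial B_1$. By Hopf's lemma $\varphi\ge c\,d$, and (i) follows.

For (ii), fix a smooth domain $D$ with $B_1\cap B_{\tau/4}(e_n)\subset D\subset B_1\cap B_{\tau/2}(e_n)$ and a non-zero $\eta\in C^\infty_c(D)$ with $0\le\eta\le1$. Let $\varphi$ solve $-\Delta\varphi+L\varphi=\eta$ in $D$ and vanish on $\partial D$. Then $\varphi\ge0$, and $-\partial_\nu\varphi\ge c>0$ on $\partial D$. Given $\theta\in\partial B_1$ with $\theta_n>\lambda+\tau$, we move $D$, $\eta$, and $\varphi$ by a rotation taking $e_n$ to $\theta$. Now $D\subset\Sigma_\lambda$, and Green's identity gives
$$
\int_DV\eta\,dy=\int_D\varphi\,(-\Delta V+LV)\,dy-\int_{\partial D}V\partial_\nu\varphi\,d\sigma\ge c\int_{\partial B_1\cap B_{\tau/4}(\theta)}V\,d\sigma.
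$$
The support of $\eta$ lies in $\Sigma_{\lambda,\tau'}$, for some $\tau'\in(0,\tau]$ independent of $\theta$ and $\lambda$. We conclude by using~\eqref{chain} and covering $\partial B_1\cap\{y_n>\lambda+\tau\}$ with a bounded number of the balls $B_{\tau/4}(\theta)$.
\end{proof}

The second lemma is a third order expansion of $G$ at the boundary. Let $H(r):=\int_r^1s^{1-n}\,ds$, and note that $1-r\le H(r)\le2^{n-1}(1-r)$ for $r\in[\frac12,1]$.

\begin{lemma}\label{kerlem}
Let $\theta\in\partial B_1$, $t\in(0,\frac18]$, and $K(y):=G((1-t)\theta,y)-H(1-t)P(\theta,y)$. Then, for a dimensional constant $C$,
$$
\sup_{B_{1/2}}|K|\le Ct^3\quad\mbox{and}\quad\int_{B_1}|K(y)|\,d(y)\,dy\le Ct^3|\log t|.
$$
\end{lemma}

\begin{proof}
Let $y\in B_1$ with $\rho:=|y-\theta|\ge4t$. The function $w:=G(\cdot,y)$ is harmonic in $B_1\cap B_{\rho/2}(\theta)$, is bounded there by $C\rho^{2-n}$ thanks to~\eqref{kernels}, and vanishes on $\partial B_1$. By the rescaled boundary Schauder estimates, $|D^3w|\le C\rho^{-n-1}$ in $B_1\cap B_{\rho/4}(\theta)$. On $\partial B_1$ the equation reads $\partial_r^2w=-(n-1)\partial_rw$, and also $H''(1)=-(n-1)H'(1)$. Since $\partial_rw(\theta)=-P(\theta,y)$ and $H'(1)=-1$, the function $r\mapsto w(r\theta)-H(r)P(\theta,y)$ vanishes at $r=1$ together with its first two derivatives. Taylor's formula thus gives
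$$
|K(y)|\le Ct^3|y-\theta|^{-n-1}\quad\mbox{if }|y-\theta|\ge4t.
$$
Moreover, $\int_{B_1\cap B_{4t}(\theta)}|K|\,dy\le Ct^2$ by~\eqref{kernels}. Both claims follow, as $d(y)\le|y-\theta|$.
\end{proof}

\section{Proof of Theorem~\ref{genthm}}\label{sect_main}

\noindent
In this section, all constants denoted by $c$ or $C$, with or without subscripts, are positive and depend only on $n$, $p$, and $L$.

\subsection*{Step 1: Reductions and first estimates}

Both sides of~\eqref{general} are continuous with respect to $u$ in the norm of $X_p$. The Dirichlet heat semigroup preserves non-negativity and is strongly continuous on $X_p$, so we may assume that $u\in C^\infty(\overline{B_1})$. Set
$$
h:=-\Delta u-g(|\cdot|,u),\qquad\gamma:=g(|\cdot|,0),\qquad M:=\|u\|_1.
$$
The functions $h$ and $\gamma$ are bounded, and
\begin{equation}\label{basic}
|\Delta u+\gamma|\le Lu+|h|.
\end{equation}
By continuity, it suffices to prove~\eqref{general} with $\delta$ replaced by an arbitrary number larger than $\|h\|_p$. From now on $\delta>0$ denotes such a number, and
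$$
\Er:=\delta+\frac{a\,\delta}{m+\sqrt{a\,\delta}}.
$$

For $e\in\partial B_1$ and $\lambda\in[0,1]$, let $x^\lambda:=x-2(x\cdot e-\lambda)e$ and
$$
\omega_e(\lambda):=\int_{B_1\cap\{x\cdot e>\lambda\}}\big(u(x)-u(x^\lambda)\big)_+\,dx.
$$
We shall use repeatedly that
\begin{equation}\label{reflection}
|x|^2-|x^\lambda|^2=4\lambda(x\cdot e-\lambda).
\end{equation}
The goal of Steps~1--4 is the estimate
\begin{equation}\label{goal}
\omega_e(\lambda)\le C\Er\quad\mbox{for all }e\in\partial B_1\mbox{ and }\lambda\in[0,1].
\end{equation}
Since $\omega_e\le M$, in proving it we may assume that $\delta\le M$. In particular, $\|h\|_1\le C\delta\le CM$.

We claim that
\begin{equation}\label{apriori}
\sup_{B_1\setminus B_{1/2}}\gamma_++\|\gamma\|_1+\|u\|_q+\|\nabla u\|_1\le CM.
\end{equation}
By~\eqref{basic}, $|\int\gamma\varphi\,dx|\le C\|\varphi\|_{C^2}M$ for all $\varphi\in C^\infty_c(B_1)$. Take first $\varphi\ge0$ supported outside $\overline{B_{3/4}}$. As $\gamma$ is non-increasing, we get $\gamma\ge-CM$ in $B_{3/4}$. Next take a cutoff $\varphi$ supported in $B_{3/4}$ and equal to $1$ in $B_{1/2}$. This gives $\int_{B_{1/2}}\gamma_+\le CM$. By monotonicity, $\gamma_+\le CM$ outside $B_{1/2}$, and so $\|\gamma_+\|_1\le CM$. Since $u\ge0$, we also have
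$$
0\le m=-\int_{B_1}\Delta u\,dx\le\|\gamma_+\|_1-\|\gamma_-\|_1+CM.
$$
Hence $\|\gamma\|_1+\|\Delta u\|_1\le CM$, and~\eqref{apriori} follows from~\eqref{L1}.

Extend $u$ by zero, so that $u\in W^{1,1}(\R^n)$. For $e=e_n$ we can write
$$
\omega_e(\lambda)=\int_{\R^{n-1}}\int_0^{+\infty}\big(u(x',\lambda+s)-u(x',\lambda-s)\big)_+\,ds\,dx',
$$
and similarly for any $e$. Therefore $\omega_e$ is Lipschitz, with constant $2\|\nabla u\|_1\le CM$. Define the critical position
$$
\lambda_e:=\max\big(\{0\}\cup\{\lambda\in[0,1]:\omega_e(\lambda)=\delta\}\big).
$$
As $\omega_e(1)=0$, we have $\lambda_e<1$ and $\omega_e\le\delta$ in $[\lambda_e,1]$. Consequently,
\begin{equation}\label{lip}
\omega_e\le\delta+CM\lambda_e\quad\mbox{in }[0,1].
\end{equation}

We end this step with two facts which do not use $\delta\le M$. Let a bar denote the average over spheres centered at the origin, so that $\bar u$ is the average of $u\circ T$ over $T\in O(n)$. If $T$ is the reflection across $e^\perp$, then $\|u-u\circ T\|_1=2\omega_e(0)+2\omega_{-e}(0)$. Every element of $O(n)$ is a product of at most $n$ reflections, whence
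\begin{equation}\label{mean}
\|u-\bar u\|_1\le4n\sup_{e\in\partial B_1}\omega_e(0).
\end{equation}
Furthermore, $\phi:=g(|\cdot|,u)-g(|\cdot|,\bar u)+h$ satisfies
\begin{equation}\label{meaneq}
-\Delta\bar u=g(|\cdot|,\bar u)+\bar\phi,\qquad-\Delta(u-\bar u)=\phi-\bar\phi,\qquad|\phi|\le L|u-\bar u|+|h|.
\end{equation}

\subsection*{Step 2: Growth away from the boundary}

We show that there are constants $c_0\in(0,1]$, $t_0\in(0,\frac18]$ and a bounded function $F\ge0$, with $\|F\|_1\le C\delta$, such that the following holds. For all $x=(1-t)\theta$ with $\theta\in\partial B_1$ and $t\in(0,t_0]$,
\begin{align}
u(x)&\ge cMt-\Gr F(x)&&\mbox{if }a\le c_0M,\label{linear}\\
u(x)&\ge|\nabla u(\theta)|\,t+cMt^2-\Gr F(x)-C\Po F(\theta)&&\mbox{if }a>c_0M.\label{quadratic}
\end{align}

By~\eqref{basic}, $V:=u+\Gr(\gamma_-+|h|)$ is a non-negative supersolution in $B_1$. By~\eqref{apriori} and H\"older's inequality, $\int_{B_{1-c}}u\ge M/2$ for a small constant $c$. Lemma~\ref{harlem}(i) then gives $V\ge cMd$, whereas $\Gr\gamma_-\le Cad$ outside $B_{1/2}$ by~\eqref{radial}. If $c_0$ is small enough, this proves~\eqref{linear} with $F=|h|$.

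Now let $a>c_0M$. Iterating the inequality $u\le\Gr(\gamma_++|h|)+L\Gr u$, we get $u\le u_1+u_2$, where
$$
u_1:=\sum_{j=1}^NL^{j-1}\Gr^j\gamma_++L^N\Gr^Nu\quad\mbox{and}\quad u_2:=\sum_{j=1}^NL^{j-1}\Gr^j|h|.
$$
By~\eqref{L1}--\eqref{radial} and~\eqref{apriori}, we have $\|u_1\|_1\le CM$, $u_1\le CMd$ outside $B_{1/2}$, and $\|u_2\|_1\le C\delta$. Set $F:=Lu_2+|h|$, so that $|\Delta u+\gamma|\le Lu_1+F$. Let $K$ be as in Lemma~\ref{kerlem}. Since $|\nabla u|=-\partial_\nu u$ on $\partial B_1$, that lemma yields
\begin{equation}\label{expansion}
\begin{aligned}
u(x)-H(1-t)|\nabla u(\theta)|&=\int_{B_1}K\,(-\Delta u)\,dy\\
&\ge\int_{B_1}K\gamma\,dy-CMt^3|\log t|-\Gr F(x)-C\Po F(\theta).
\end{aligned}
\end{equation}
The last integral is the value at $r=1-t$ of the radial solution $R$ of $-\Delta R=\gamma$ with $R(1)=R'(1)=0$. That is,
$$
\int_{B_1}K\gamma\,dy=\int_{1-t}^1\frac{I(r)}{|\partial B_r|}\,dr,\quad\mbox{where }I(r):=-\int_{B_1\setminus B_r}\gamma\,dy.
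$$
We claim that $I(r)\ge a(1-r)$ for $r\in[1-t_0,1]$, provided $t_0$ is small. If $\gamma(r)\le0$, then, as $\gamma_-$ is non-decreasing,
$$
I(r)=\int_{B_1\setminus B_r}\gamma_-\,dy\ge(1-r^n)a\ge(1-r)a.
$$
If $\gamma(r)>0$, then $\gamma_-=0$ in $B_r$, and~\eqref{apriori} gives $I(r)\ge a-CMt_0\ge a/2$ for small $t_0$, because $a>c_0M$. The claim follows, and with it $\int K\gamma\ge c\,at^2\ge c\,c_0Mt^2$. After reducing $t_0$ so as to absorb the logarithmic term in~\eqref{expansion}, we arrive at~\eqref{quadratic}.

\subsection*{Step 3: What stops the plane}

We show that there is a constant $\tau\in(0,t_0/20]$, depending only on $n$, $p$, and $L$, such that, whenever $\lambda:=\lambda_e>0$,
\begin{equation}\label{stop}
\lambda\le1-6\tau\quad\mbox{and}\quad\int_{\partial B_1\cap\{x\cdot e>\lambda+\tau\}}u(x^\lambda)\,d\sigma(x)\le C\delta.
\end{equation}
We may take $e=e_n$. Let $w(x):=u(x^\lambda)-u(x)$ for $x\in\Sigma_\lambda$. Then $w\ge0$ on $\partial\Sigma_\lambda$ and $\int_{\Sigma_\lambda}w_-=\omega_e(\lambda)=\delta$. Since $|x^\lambda|\le|x|$ in $\Sigma_\lambda$, hypothesis~\eqref{hypg} gives $-\Delta w\ge-L|w|-|h(x)|-|h(x^\lambda)|$. Equivalently,
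$$
-\Delta w+Lw\ge-F_\lambda\quad\mbox{in }\Sigma_\lambda,\quad\mbox{where }F_\lambda(x):=2Lw_-(x)+|h(x)|+|h(x^\lambda)|.
$$
Extend $F_\lambda$ by zero to $B_1$ and set $Z:=\Gr F_\lambda\ge0$. By~\eqref{L1},
$$
\|Z\|_1+\|Z\|_q\le C_1\delta.
$$
The function $V:=w+Z$ is a supersolution in $\Sigma_\lambda$ and is non-negative on $\partial\Sigma_\lambda$. By the maximum principle $V\ge0$, so that $w_-\le Z$. H\"older's inequality now gives
$$
\delta=\int_{\Sigma_\lambda}w_-\,dx\le C_1\delta\,|\{w<0\}|^{\frac1n},\quad\mbox{that is,}\quad|\{w<0\}|\ge C_1^{-n}=:2\mu.
$$
The set $\Sigma_\lambda\setminus\Sigma_{\lambda,\tau}$ is contained in the union of a slab and a spherical shell of thickness $\tau$. We can therefore fix $\tau\in(0,t_0/20]$, independently of $\lambda$, such that $|\Sigma_\lambda\setminus\Sigma_{\lambda,\tau}|\le\mu$ and $|\Sigma_{1-6\tau}|<2\mu$. The second condition forces $\lambda\le1-6\tau$. By the first, the set $\{w<0\}\cap\Sigma_{\lambda,\tau}$ has measure at least $\mu$. As $V\le Z$ on this set,
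$$
\inf_{\Sigma_{\lambda,\tau}}V\le\frac{\|Z\|_1}\mu\le C\delta.
$$
On the spherical part of $\partial\Sigma_\lambda$ we have $V(x)=u(x^\lambda)$, and~\eqref{stop} follows from Lemma~\ref{harlem}(ii).

\subsection*{Step 4: Locating the critical plane}

Suppose again that $e=e_n$ and $\lambda:=\lambda_e>0$. We integrate the inequalities of Step~2 over the reflection of the spherical zone
$$
\Gamma:=\{x\in\partial B_1:j\tau<x_n-\lambda<(j+1)\tau\},
$$
where $j=1$ if $\frac1{2\lambda}-\lambda\ge3\tau$, and $j=4$ otherwise. Since $\lambda\le1-6\tau$ and $n\ge2$, we have $\sigma(\Gamma)\ge c$. By~\eqref{reflection},
\begin{equation}\label{depth}
2\lambda\tau\le d(x^\lambda)\le20\lambda\tau\le t_0\quad\mbox{for all }x\in\Gamma.
\end{equation}

If $a\le c_0M$, then~\eqref{linear}, \eqref{depth}, \eqref{stop}, and~\eqref{L1} give $M\lambda_e\le C\delta$. This holds for every $e$, trivially so if $\lambda_e=0$. Thus~\eqref{goal} follows from~\eqref{lip}.

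Let now $a>c_0M$, and define $\Theta:\Gamma\to\partial B_1$ by $\Theta(x):=x^\lambda/|x^\lambda|$. The choice of $j$ ensures that $|x_n-\frac1{2\lambda}|\ge\tau$ on $\Gamma$. Distinguishing between $\lambda\ge\frac14$ and $\lambda<\frac14$, we see that $|1-2\lambda x_n|\ge\tau/2$ on $\Gamma$. The map $\Theta$ preserves $x'/|x'|$, and its last component is a function of $x_n$ with derivative $(2\lambda x_n-1)/|x^\lambda|^3$. Hence $\Theta$ is injective. Its Jacobian is $|1-2\lambda x_n|/|x^\lambda|^n\ge\tau/2$, and therefore
\begin{equation}\label{jacobian}
\int_\Gamma|\psi\circ\Theta|\,d\sigma\le C\|\psi\|_{L^1(\partial B_1)}\quad\mbox{for all }\psi\in L^1(\partial B_1).
\end{equation}
We apply~\eqref{quadratic} at $x^\lambda$ and integrate over $x\in\Gamma$. By~\eqref{stop}--\eqref{jacobian} and~\eqref{L1},
\begin{equation}\label{twoterms}
\lambda\int_\Gamma|\nabla u|\circ\Theta\,d\sigma+M\lambda^2\le C\delta.
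\end{equation}
In particular,
\begin{equation}\label{first}
\lambda_e\sqrt{M\delta}\le C\delta\quad\mbox{for every }e\in\partial B_1.
\end{equation}

It remains to exploit the first term of~\eqref{twoterms}. By~\eqref{first}, \eqref{lip}, \eqref{mean}, and $\delta\le M$, we have $\|u-\bar u\|_1\le C\sqrt{M\delta}$. On $\partial B_1$, equation~\eqref{meaneq} gives
$$
|\nabla u|-\frac m{|\partial B_1|}=-\partial_\nu(u-\bar u)=\Po(\phi-\bar\phi),
$$
and by~\eqref{L1} the norm of this function in $L^1(\partial B_1)$ is at most $C\sqrt{M\delta}$. In view of~\eqref{jacobian}, the integral in~\eqref{twoterms} is then at least $cm-C\sqrt{M\delta}$. Using~\eqref{first} once more, we conclude that $\lambda_e(m+\sqrt{M\delta})\le C\delta$ for every $e$. Since $s\mapsto s/(m+\sqrt{s\delta})$ is increasing and $M\le a/c_0$,
$$
M\lambda_e\le\frac{CM\delta}{m+\sqrt{M\delta}}\le\frac{Ca\delta}{m+\sqrt{a\delta}}.
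$$
By~\eqref{lip}, this establishes~\eqref{goal} in all cases. From here on we no longer assume that $\delta\le M$.

\subsection*{Step 5: Almost radial symmetry}

By~\eqref{goal} and~\eqref{mean}, $\|u-\bar u\|_1\le C\Er$. Equation~\eqref{meaneq}, the Calder\'on-Zygmund estimate, and interpolation give
$$
\|u-\bar u\|_{W^{2,p}}\le C\big(\|u-\bar u\|_p+\delta\big)\le\frac12\|u-\bar u\|_{W^{2,p}}+C\big(\|u-\bar u\|_1+\delta\big).
$$
Hence
\begin{equation}\label{symm}
\|u-\bar u\|_{W^{2,p}}+\|\bar\phi\|_p\le C\Er.
\end{equation}

\subsection*{Step 6: A monotone approximation}

The mean $\bar u$ need not be monotone, and we now correct it. We begin by making its residual uniformly small. Extend $g$ by $g(r,s):=g(r,0)$ for $s<0$, which preserves~\eqref{hypg}, and define the radial functions
$$
v_0:=\bar u,\qquad h_k:=-\Delta v_k-g(|\cdot|,v_k),\qquad v_{k+1}:=v_k-\Gr h_k.
$$
Then $h_0=\bar\phi$ and $h_{k+1}=g(|\cdot|,v_k)-g(|\cdot|,v_{k+1})$, so that $|h_{k+1}|\le L\Gr|h_k|$. Each $v_k$ belongs to $X_p\cap C^1(\overline{B_1})$. By~\eqref{symm}, \eqref{iterate}, \eqref{L1}, and $\bar u'(1)\le0$, we get
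\begin{equation}\label{vN}
\|h_N\|_\infty+\|u-v_N\|_{W^{2,p}}\le C\Er\quad\mbox{and}\quad v_N'(1)\le C\Er.
\end{equation}

Let $\ell:=\frac1{2L}$ and $W:=v_N+C_2\Er(1-|x|^2)$, with $C_2$ so large that $W'(1)<0$. Suppose that $W'>0$ in an interval $(\lambda-\frac\ell2,\lambda+\frac\ell2)\subset(0,1)$. Take $e=e_n$ and let $x$ belong to the half-ball $D:=B_{\ell/2}(\lambda e_n)\cap\{x_n>\lambda\}$. Both $|x^\lambda|$ and $|x|$ lie in that interval, so $W(x)\ge W(x^\lambda)$. By~\eqref{reflection}, this means that
$$
v_N(x)-v_N(x^\lambda)\ge4C_2\Er\lambda(x_n-\lambda).
$$
We integrate over $D$ and use $\lambda\ge\ell/2$, \eqref{goal}, and~\eqref{vN} to find
$$
c\,C_2\Er\le\omega_{e_n}(\lambda)+\|u-v_N\|_1\le C\Er,
$$
with $c$ and $C$ independent of $C_2$. We fix $C_2$ so large that this is impossible. Then every connected component $(r_1,r_2)$ of $\{r\in(0,1):W'(r)>0\}$ has length less than $\ell$. Moreover $W'(r_1)=W'(r_2)=0$, since $W'(0)=0$ and $W'(1)<0$. Note also that $\|\Delta W+g(|\cdot|,W)\|_\infty\le C_3\Er$.

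Fix one such component and let $\beta:=\sup_{(r_1,r_2)}W'(r)/r$, which is finite because $\Delta W$ is bounded. The oscillation of $W$ in $(r_1,r_2)$ is at most $\beta\ell$. Thus the non-increasing function $g_1(r):=g(r,W(r_1))$ satisfies
$$
|\Delta W+g_1|\le C_3\Er+\frac\beta2=:\eta\quad\mbox{a.e.\ in }B_{r_2}\setminus B_{r_1}.
$$
Since $\Delta W$ has zero mean in this annulus, the mean of $g_1$ there is at least $-\eta$. By monotonicity, the same is true of its mean in $B_r\setminus B_{r_1}$, for every $r\in(r_1,r_2)$. Therefore
$$
|\partial B_r|\,W'(r)=\int_{B_r\setminus B_{r_1}}\Delta W\,dx\le2\eta|B_r|,\quad\mbox{that is,}\quad\frac{W'(r)}r\le\frac{2\eta}n\le\eta.
$$
This gives $\beta\le2C_3\Er$. We have shown that $W'(r)\le2C_3\Er r$ in the whole of $(0,1)$. Hence $v:=W+C_3\Er(1-|x|^2)\in X_p$ is radial and non-increasing, and $\|u-v\|_{W^{2,p}}\le C\Er$ by~\eqref{vN}. This proves Theorem~\ref{genthm}.\qed

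\section{Proof of Theorems~\ref{mainthm} and~\ref{signthm} and of Corollary~\ref{domcor}}\label{sect_cons}

\noindent
Throughout the three proofs below, $\tilde f(s):=f(\min\{s,C_0\})$.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $\kappa_0:[0,1]\to\R$ be non-increasing. We may assume that $0\le\kappa_0\le\|\kappa\|_\infty$, since truncation does not increase $\|\kappa-\kappa_0(|\cdot|)\|_p$. As $f\ge0$, the function $g(r,s):=\kappa_0(r)\tilde f(s)$ satisfies~\eqref{hypg}, with $a=0$ and $\delta\le\|\kappa-\kappa_0(|\cdot|)\|_p\sup\tilde f$. We apply Theorem~\ref{genthm} and take the infimum over $\kappa_0$.

To obtain~\eqref{old}, let $\kappa\in C^1(\overline{B_1})$ and choose $p=2n$. Classical solutions belong to $X_p$, because $\Delta u$ is bounded. If $|y|\le|x|$, moving from $y$ to $x$ along a sphere and then along a ray shows that $\kappa(x)-\kappa(y)\le\pi\defi(\kappa)$. The choice $\kappa_0(r):=\min_{|y|\le r}\kappa(y)$ thus gives $\defi_p(\kappa)\le C\defi(\kappa)$. Since $W^{2,p}(B_1)$ embeds in $C^1(\overline{B_1})$, both estimates in~\eqref{old} follow with $\alpha=1$.
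\end{proof}

\begin{proof}[Proof of Theorem~\ref{signthm}]
Take $g(r,s):=\kappa_{B_1}\tilde f(s)$. Then $\delta\le C\|\kappa-\kappa_{B_1}\|_p\le C$ and $a=|B_1|\kappa_{B_1}f(0)_-\le C$. The fraction in~\eqref{general} is at most $\sqrt{a\delta}$, which gives~\eqref{half}. It vanishes if $f(0)\ge0$ and is at most $C_0a\delta$ if $m\ge1/C_0$, which gives~\eqref{one}. The last assertion is proved in Example~\ref{ex3}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{domcor}]
Comparison with a multiple of $(1+\epsilon)^2-|x|^2$ gives $u\le C\epsilon$ in $\overline\Omega\setminus B_1$. Let $L\ge1$ be a Lipschitz constant for $\tilde f$, and let $\tilde u\in X_{2n}$ solve
$$
-\Delta\tilde u+L\tilde u=f(u)+Lu\quad\mbox{in }B_1.
$$
The right-hand side is non-negative, because $f(0)\ge0$. By the maximum principle, $0\le\tilde u\le u\le\tilde u+C\epsilon$ in $B_1$. Hence $|\Delta\tilde u+\tilde f(\tilde u)|\le2L|u-\tilde u|\le C\epsilon$. Theorem~\ref{genthm}, with $g=\tilde f$ and $a=0$, provides a radial non-increasing $v\in X_{2n}$ such that $\|\tilde u-v\|_\infty\le C\epsilon$. It remains to extend $v$ by zero.
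\end{proof}

\begin{remark}\label{oprem}
Let $g$ satisfy~\eqref{hypg} with $g(\cdot,0)\ge0$, and let $u\in X_p$ be a non-negative solution of $-\Tr(AD^2u)+b\cdot\nabla u=g(|x|,u)+h$, with $A$ and $b$ bounded and measurable. Theorem~\ref{genthm} gives at once
$$
\As_p(u)\le C\Big(\|h\|_p+\big(\|A-I_n\|_\infty+\|b\|_\infty\big)\|u\|_{W^{2,p}}\Big).
$$
In the setting of~\cite[Theorem~1.5]{CCPP24}, the norm $\|u\|_{W^{2,2n}}$ is bounded in terms of the data by the Schauder estimates. Denoting by $\hat g(x,s)\ge0$ the right-hand side considered there, we may take $g(r,s):=\min_{|y|\le r}\hat g(y,\min\{s,C_0\})$. As in the proof of Theorem~\ref{mainthm}, $\|h\|_\infty$ is then at most $\pi$ times the deficit of $\hat g$. So that theorem also holds with $\alpha=1$.
\end{remark}

We finish with three examples on the optimality of our estimates.

\begin{example}\label{ex1}
Let $f\equiv1$ and $\kappa=1+tx_1$, with $t\in(0,1)$. The solution of~\eqref{mainprob} is
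$$
u(x)=(1-|x|^2)\left(\frac1{2n}+\frac{tx_1}{2(n+2)}\right).
$$
Here $\defi(\kappa)\le2t$, while $u(e_1/2)-u(-e_1/2)=\frac{3t}{8(n+2)}$. Hence the exponent in Theorem~\ref{mainthm} cannot exceed $1$.
\end{example}

\begin{example}\label{ex2}
Let $J$ be the radial solution of $\Delta J+J=0$ in $\R^n$ with $J(0)=1$, and let $k$ be the first positive zero of $J'$. Then $J'<0$ in $(0,k)$ and $J''(k)=-J(k)>0$. For small $t\ge0$, the function
$$
U_t(x):=1-\frac{J((k-t)|x|)}{J(k-t)}
$$
vanishes on $\partial B_1$ and solves $-\Delta U_t=g_t(U_t)$, where $g_t(s):=(k-t)^2(s-1)$. Moreover, $U_t\ge ctd$ in $B_1$, and $|U_t'(1)|$ is comparable to $t$. The function $\psi:=\partial_1U_0$ is odd, vanishes on $\partial B_1$, and solves $-\Delta\psi=k^2\psi$. Thus $u:=U_t+s\psi$ is positive in $B_1$ for $0<s\le c't$, with $c'$ small, and
$$
-\Delta u-g_t(u)=s\big(k^2-(k-t)^2\big)\psi.
$$
The quantities $a$, $m$, and $\delta$ are comparable to $1$, $t$, and $st$, respectively, and $\As_p(u)$ is comparable to $s$. So the two sides of~\eqref{general} are comparable for all these values of $s$ and $t$, which range from $m\approx1$ down to $m\approx\sqrt\delta$.
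\end{example}

In Example~\ref{ex2} the nonlinearity varies with $t$. With some more work we can keep it fixed and stay within problem~\eqref{mainprob}.

\begin{example}\label{ex3}
We first construct a suitable potential. Given a radial $Q\in C^\infty(\overline{B_1})$, consider $-\Delta+Q$ with Dirichlet conditions. Let $\mu_1(Q)$ be its first eigenvalue, $\mu_2(Q)$ its second eigenvalue among radial functions, and $\mu_\star(Q)$ its first eigenvalue among functions of the form $w(|x|)x_1/|x|$. Separation of variables gives $\mu_\star(Q)\ge\mu_1(Q)+n-1$.

We have $\mu_\star(0)<\mu_2(0)$. Indeed, the gradient of the second radial eigenfunction of $-\Delta$ vanishes on some sphere $\partial B_r$ with $0<r<1$. Its derivative in $x_1$ is then a Dirichlet eigenfunction in $B_r$ of the above form, so that $\mu_\star(0)\le r^2\mu_2(0)$.

The opposite inequality also occurs, as in~\cite{LN88}. Here is a direct argument. Multiply the first Dirichlet eigenfunction of $B_1$ by a smooth positive radial function which equals $1$ for $|x|\notin(\frac14,\frac34)$ and is at most $\epsilon$ for $|x|\in[\frac25,\frac35]$. Call the product $\zeta$ and let $Q_0:=\Delta\zeta/\zeta$. This potential is smooth, it is constant near $0$ and near $\partial B_1$, and $\mu_1(Q_0)=0$. The quadratic form of $-\Delta+Q_0$ at $\zeta\eta$ equals $\int\zeta^2|\nabla\eta|^2$. We test it with two radial cutoffs $\eta$ having disjoint supports, one equal to $1$ in $B_{2/5}$ and the other equal to $1$ outside $B_{3/5}$. For small $\epsilon$, this gives $\mu_2(Q_0)\le C\epsilon^2<n-1\le\mu_\star(Q_0)$.

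By continuity, $\mu_2(sQ_0)=\mu_\star(sQ_0)=:\mu$ for some $s\in(0,1)$. Set $Q:=\mu-sQ_0$. The equation $-\Delta z=Qz$ then has two smooth solutions vanishing on $\partial B_1$. One is a radial function $\varphi$, which we normalize by $\varphi'(1)=-1$. The other is $w(|x|)x_1/|x|$, where $w$ is smooth and odd, $w>0$ in $(0,1)$, and $w'(1)<0$.

We now define $f$. The function $U(x):=\int_{|x|}^1w(r)\,dr$ is smooth, positive in $B_1$, and strictly decreasing in $|x|$, and it satisfies $-\nabla\Delta U=Q\nabla U$. The relation $f(U)=-\Delta U$ defines $f$ on $[0,U(0)]$, with $f'(U)=Q$ and $f(0)=w'(1)<0$. As $f$ is affine near both endpoints, its affine extension is smooth and globally Lipschitz on $\R$.

For small $|t|$, let $U_t$ be the radial solution of $-\Delta U_t=f(U_t)$ in $\R^n$ with $U_t(0)=U(0)+t\varphi(0)$. It is smooth in $(t,x)$, since the equation is linear near the origin and is a regular ODE away from it. In $B_1$ we have $U_0=U$ and $\partial_tU_t|_{t=0}=\varphi$. Let $c:=1/(2|w'(1)|)$ and $Y_t(x):=U_t(x+cte_1)$. Then $-\Delta Y_t=f(Y_t)$ and
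$$
Y_t=U+t\Phi+O(t^2),\quad\mbox{with }\Phi:=\varphi+c\,\partial_1U.
$$
Here and below, $O(t^2)$ is meant in every $C^j$ norm. On $\partial B_1$ we have $\Phi=0$ and $\partial_\nu\Phi\le-\frac12$. In particular, $Y_t=O(t^2)$ on $\partial B_1$. Let $\chi$ be a radial cutoff equal to $1$ near $\partial B_1$ and supported in a boundary layer where $f(U)<f(0)/2$. Set
$$
u_t(x):=Y_t(x)-\chi(x)\,Y_t(x/|x|).
$$
Then $u_t=U+t\Phi+O(t^2)$, and the remainder vanishes on $\partial B_1$, so it is bounded by $Ct^2d$. Since $\Phi\ge d/4$ near $\partial B_1$ and $U>0$ in $B_1$, the function $u_t$ is positive in $B_1$ for small $t>0$. The residual $\Delta u_t+f(u_t)$ is $O(t^2)$ and vanishes outside the support of $\chi$. On that support, $f(u_t)$ is bounded away from zero. Hence $u_t$ solves~\eqref{mainprob} with the smooth coefficient
$$
\kappa_t:=1-\frac{\Delta u_t+f(u_t)}{f(u_t)}=1+O(t^2),
$$
where the quotient is set to $0$ outside the support of $\chi$. On the other hand,
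$$
u_t(-x)-u_t(x)=2ct\,w(|x|)\frac{x_1}{|x|}+O(t^2).
$$
So both $\As_p(u_t)$ and the oscillation of $u_t$ on $\partial B_{1/2}$ are at least a positive multiple of $t$, while every $C^j$ norm of $\kappa_t-1$ is $O(t^2)$. This completes the proof of Theorem~\ref{signthm}.
\end{example}

\end{document}
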